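\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\pt}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Celoc}{C^1_{\mathrm{loc}}}

\title{A short proof of the Hawking--Penrose singularity theorem\\
for $C^1$-Lorentzian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
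\maketitle

\begin{abstract}
Kunzinger, Ohanyan, Schinnerl and Steinbauer proved the Hawking--Penrose theorem,
including its version for trapped submanifolds of any codimension, for $C^1$-metrics
whose maximising causal geodesics do not branch. We give a much shorter proof, which
also shows that the non-branching hypothesis can be dropped and that causality can be
weakened to chronology. The global argument is carried out in large compact regions
for smooth approximating metrics. There an earliest exit point takes the place of
Cauchy developments and Cauchy horizons. An integration by parts takes the place of
matrix Riccati comparison. From low regularity causality theory we need only the
push-up property and the smoothing of timelike curves.

\vskip 1em
\noindent\emph{Keywords:} Singularity theorems, low regularity, regularisation,
geodesic branching

\medskip
\noindent\emph{MSC2020:} 83C75, 53B30, 53C50
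\end{abstract}

\section{Introduction}\label{sec:intro}

The theorem of Hawking and Penrose \cite{HP} deduces causal geodesic incompleteness
from chronology, the strong energy and genericity conditions, and one of several
initial conditions. Galloway and Senovilla \cite{GS} added trapped submanifolds of
arbitrary codimension to the possible initial conditions. Both results concern metrics
of class at least $C^2$. It is therefore natural to ask whether a spacetime can escape
their conclusion by being slightly less regular \cite[Sec.~8.4]{HE}.

\medskip

For $C^{1,1}$-metrics this was ruled out by Graf, Grant, Kunzinger and Steinbauer
\cite{GGKS}. Graf \cite{G20} then proved the theorems of Hawking and of Penrose for
$C^1$-metrics, and Kunzinger, Ohanyan, Schinnerl and Steinbauer \cite[Thm.~6.3]{KOSS}
obtained the Hawking--Penrose theorem in that class, under the additional assumption
that maximising causal geodesics do not branch. These developments are surveyed in
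\cite{Ste23}. More recent work treats Hawking's theorem below $C^1$ \cite{CGHKS,KRSV}
and the theorems of Hawking and of Penrose for non-smooth Finsler spacetimes
\cite{EMOO}. As far as we know, the proof in \cite{KOSS} has remained the only one of
the $C^1$-Hawking--Penrose theorem.

That proof performs the classical causal construction for the $C^1$-metric $g$ itself,
which requires a good deal of $C^1$-causality theory. The outcome is a maximising
geodesic of $g$. Before curvature can be used, this particular geodesic has to be
approximated by maximising geodesics of smooth metrics. As geodesics of $g$ are not
determined by their initial data, this is where non-branching is needed.

\medskip

We proceed in the opposite order. The causal construction is applied to smooth
approximations $g_k$ of $g$, and any limit of the resulting geodesics serves our
purpose. There are three steps, each under the assumption that $g$ is causally
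geodesically complete.
\begin{enumerate}
\item[(a)] Causal $g_k$-geodesics through a fixed compact set cannot stay free of
conjugate points ever farther in both directions as $k\to\infty$
(Section~\ref{sec:conj}). Otherwise their tidal force operators would tend to zero in
distributions, which genericity forbids.
\item[(b)] Each initial condition yields a compact set whose future horismos for $g_k$
stays bounded as $k\to\infty$ (Section~\ref{sec:initial}). It is obtained from the
given set by adding finitely many small smooth discs.
\item[(c)] In a smooth strongly causal spacetime, any relatively compact open set
containing such a horismos is crossed by a causal geodesic that meets the horismos and
has no conjugate points (Theorem~\ref{thm:causal}).
\end{enumerate}
These statements contradict each other, which proves the main result,
Theorem~\ref{thm:main}. It contains \cite[Thm.~6.3]{KOSS} with all four of its initial
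conditions. We use no Cauchy developments or horizons, no limit curve theorem or
regularity of maximisers for $C^1$-metrics, and no comparison theorem for Riccati
equations. Nor do we use any result of \cite{KOSS}. The curvature estimates for $g_k$
are proved in Section~\ref{sec:curv}, and the standard facts from causality theory that
we quote are stated in Appendix~\ref{app}.

\medskip

Several ingredients are borrowed. Approximations with narrower light cones are due to
Chru\'sciel and Grant \cite{CG}. Their combination with a Friedrichs-type estimate and
with compactness of geodesics is Graf's method \cite{G20}, and Section~\ref{sec:curv}
is a condensed version of estimates in \cite{G20,KOSS}. Integrating the Riccati
equation along geodesics without conjugate points goes back to Hopf \cite{Hopf}. The
focusing inequality in (b) is that of \cite{GS}, and the finite cover by perturbed
barriers is in the spirit of Richberg's gluing argument \cite{Ri}. Step (c) builds on
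the idea of Beem and Ehrlich of maximising length among curves that are forced through
a compact set \cite{BE}, \cite[Ch.~8]{BEE}. What we add to it is the choice of an
earliest exit point as the future endpoint.

\medskip

We end with our conventions, which agree with those of \cite{KOSS}. A
\emph{$C^1$-spacetime} is a smooth connected manifold $M$ of dimension $n\ge3$ with a
$C^1$-metric $g$ of signature $(-,+,\dots,+)$, time-oriented by a smooth timelike
vector field $T$. We fix a smooth complete Riemannian metric $h$. The sets $I^\pm$ and
$J^\pm$ are defined by locally Lipschitz curves, and $E^+(A)=J^+(A)\setminus I^+(A)$.
Geodesics are the $C^2$-solutions of the geodesic equation. The spacetime is
\emph{causally geodesically complete} if every inextendible causal geodesic is defined
on $\R$. The \emph{edge} of an achronal set $S$ consists of those $x\in\overline S$ for
which every neighbourhood $U$ contains a timelike curve from $I^-_U(x)$ to $I^+_U(x)$
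that misses $S$. For a spacelike $C^2$-submanifold $\Sigma$ of dimension $l$, the mean
curvature vector is $H=\frac1l\sum_i\mathrm{II}(e_i,e_i)$, with $(e_i)$ orthonormal,
and the \emph{convergence} in direction $\nu$ is $\kappa_\Sigma(\nu)=g(H,\nu)$.

\section{Distributional curvature and smooth approximations}\label{sec:curv}

\subsection{Curvature tensors}

We write $\Rm(X,Y,Z,W)=g(R(X,Y)Z,W)$, where
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. In any chart,
\begin{equation}\label{eq:rm}
\Rm[g]=L(\pt^2g)+F(g,\pt g),\qquad \Ric_{bc}=g^{ad}\,\Rm_{abcd},
\end{equation}
where $L$ is linear with constant coefficients and $F$ is continuous. For $g\in C^1$
these formulae give the distributional curvature tensors. Their components are
distributions of order one, so they can be multiplied by $C^1$-functions and evaluated
on $C^1$-vector fields. We abbreviate
\[
\Theta(u;e_1,\dots,e_l):=\sum_{i=1}^l\Rm(e_i,u,u,e_i).
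\]

\subsection{Regularisation}

Choose a locally finite atlas of charts $U_\alpha\cong\R^n$ and a partition of unity
$\zeta_\alpha\in C_c^\infty(U_\alpha)$. Let $\rho\ge0$ be a mollifier supported in the
unit ball, and put $\rho_k=k^n\rho(k\,\cdot)$. For a distributional tensor field
$\mathcal T$ set
\[
\mathcal T^{(k)}:=\sum_\alpha\zeta_\alpha\,(\mathcal T*_\alpha\rho_k),
\]
where $*_\alpha$ is componentwise convolution in the chart $U_\alpha$. Since $g$ is
locally Lipschitz, there is a smooth function $\Lambda$ with
$\Lambda>k\|g^{(k)}-g\|_h$ for all $k\ge1$. Define
\[
g_k:=g^{(k)}+\frac{2\Lambda}{k}\,h,\qquad M_k:=\{x\in M: g_k(T,T)|_x<0\}.
\]
Then $g_k\to g$ in $\Celoc$, $g_k-g=O(1/k)$ locally uniformly, and each compact set lies
in $M_k$ for large $k$. Objects belonging to $(M_k,g_k)$ carry the index $k$, as in
$\Ric_k$ or $E_k^+$. Throughout, $(k_j)$ denotes a sequence tending to infinity.

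\begin{Lemma}\label{lem:causal}
$(M_k,g_k)$ is a smooth, possibly disconnected, spacetime time-oriented by $T$, and its
future causal vectors are future timelike for $g$. If $(M,g)$ is chronological, then
$(M_k,g_k)$ is strongly causal.
\end{Lemma}
\begin{proof}
Put $g_k'=g_k-\Lambda h/k$, so that $g<g_k'<g_k$ as quadratic forms. On $M_k$ both
$g_k'$ and $g_k$ are negative on $T$ and positive definite on its $g$-orthogonal
complement. So they are Lorentzian, and the cones of $g_k$, $g_k'$, $g$ are strictly
increasing in this order. If $g$ is chronological, then $g_k'$ is causal, and
\ref{A:stable} applies.
\end{proof}

\begin{Lemma}\label{lem:friedrichs}
$\Rm_k-\Rm^{(k)}\to0$ and $\Ric_k-\Ric^{(k)}\to0$ locally uniformly.
\end{Lemma}
\begin{proof}
All error terms below are locally uniform. Let $g_{\alpha,k}=g*_\alpha\rho_k$, which
converges to $g$ in $\Celoc(U_\alpha)$. As $L$ commutes with convolution, \eqref{eq:rm}
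gives $\Rm[g_{\alpha,k}]=\Rm*_\alpha\rho_k+o(1)$. In any chart we have
$\pt^2g_k=\sum_\alpha\zeta_\alpha\pt^2g_{\alpha,k}+o(1)$, because the terms with
derivatives of the $\zeta_\alpha$ cancel in the limit by $\sum_\alpha\zeta_\alpha=1$.
Using \eqref{eq:rm} again,
\[
\Rm_k=\sum_\alpha\zeta_\alpha\Rm[g_{\alpha,k}]+o(1)=\Rm^{(k)}+o(1).
\]

Now take the $g_k$-trace and work in $U_\alpha$. Let $a$ and $a_k=a+O(1/k)$ be
corresponding components of $g^{-1}$ and $g_k^{-1}$, and let $u$ be a component of
$\Rm$. It remains to show that $a_k\,(u*\rho_k)-(au)*\rho_k\to0$. By \eqref{eq:rm} we
may suppose that $u=f$ or $u=\pt_if$ with $f$ continuous. The first case is clear. In
the second, the value of the difference at $x$ is
\[
-\int\big(f(y)-f(x)\big)\,\pt_{y^i}\Big[\big(a_k(x)-a(y)\big)\rho_k(x-y)\Big]\,dy .
\]
The differentiated factor is $O(k^n)$ and is supported in $|y-x|\le1/k$. So the integral
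tends to zero by continuity of $f$.
\end{proof}

\begin{Lemma}\label{lem:ode}
Let $(M,g)$ be causally geodesically complete. Let $\gamma_j$ be inextendible future
causal geodesics, either of the metrics $g_{k_j}$ or all of $g$. Suppose that
$\|\dot\gamma_j(0)\|_h=1$ and that the $\gamma_j(0)$ lie in a compact set. Then a
subsequence converges in $\Celoc(\R)$ to a future causal $g$-geodesic
$\gamma:\R\to M$. In particular, its members are eventually defined on any given compact
interval.
\end{Lemma}
\begin{proof}
We may assume that $\dot\gamma_j(0)$ converges, and the limit is future causal. The
geodesic sprays converge locally uniformly on $TM$. Kamke's theorem
\cite[Ch.~II, Thm.~3.2]{Har} states that if continuous vector fields converge locally
uniformly, then maximal integral curves with convergent initial points subconverge to a
maximal integral curve of the limit field, uniformly on compact subsets of its domain.
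(The argument is written out on $TM$ in \cite[Sec.~2.1]{G20}.) By completeness this
domain is $\R$.
\end{proof}

Parallel transport is governed by a linear equation with continuous coefficients. Hence,
whenever $g_{k_j}$-geodesics converge in $\Celoc$, parallel fields along them with
convergent initial values converge locally uniformly to a $g$-parallel field.

\subsection{Energy conditions}

We recall the hypotheses on curvature from \cite{G20} and \cite[Sec.~2.3]{KOSS}. All
inequalities for the curvature of $g$ are meant in distributions.

\begin{definition}\label{def:ec}(Distributional energy and genericity conditions)
\begin{enumerate}
\item The \emph{timelike energy condition} requires $\Ric(X,X)\ge0$ for all smooth
timelike vector fields $X$ on $M$.
\item The \emph{null energy condition} requires that, given a compact set $K$ and
$\delta>0$, some $\eps>0$ has the following property: $\Ric(X,X)>-\delta$ whenever $X$
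is a smooth field on an open subset of $K$ with $\|X\|_h=1$ and $|g(X,X)|<\eps$.
\item The \emph{genericity condition} holds along a causal geodesic $\gamma$ if some
point $\gamma(t_0)$ has a neighbourhood $U$ with $C^1$-fields $X,V$ and constants
$c,\eta>0$ as follows. Along $\gamma$ we have $X=\dot\gamma$ and $V\perp\dot\gamma$,
and $\Theta(\tilde X;\tilde V)>c$ for all $C^1$-fields $\tilde X,\tilde V$ on $U$ that
are $\eta$-close to $X,V$ in $\|\cdot\|_h$.
\end{enumerate}
\end{definition}

One lemma transfers all of these to $g_k$. Let $\Phi$ be either $u\mapsto\Ric(u,u)$ or
$\Theta$, and let $w$ be a corresponding tuple of vectors at one point. We say that
\emph{$\Phi\ge c$ near $w$} if $w$ has an open neighbourhood $W$ in the bundle of such
tuples such that $\Phi(X)\ge c$ for every smooth local section $X$ with values in $W$.
This is an open condition on $w$.

\begin{Lemma}\label{lem:transfer}
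Let $w_j(t)$ be continuous curves of tuples which converge to $w(t)$, uniformly on a
compact interval $I$. If $\Phi\ge c$ near $w(t)$ for each $t\in I$, then
$\liminf_j\min_I\Phi_{k_j}(w_j)\ge c$.
\end{Lemma}
\begin{proof}
By compactness of $I$ it suffices to consider single tuples $w_j\to w$, with base points
$x_j\to x$. For large $j$, only the finitely many $\alpha$ with
$x\in\operatorname{supp}\zeta_\alpha$ contribute at $x_j$. For each of them, extend
$w_j$ to a section $X_{\alpha,j}$ with constant components in $U_\alpha$. For large $j$
this section takes values in $W$ on a fixed ball around $x$. By
Lemma~\ref{lem:friedrichs} and $\rho\ge0$,
\[
\Phi_{k_j}(w_j)=\sum_\alpha\zeta_\alpha(x_j)
\big(\Phi(X_{\alpha,j})*_\alpha\rho_{k_j}\big)(x_j)+o(1)\ge c+o(1).\qedhere
\]
\end{proof}

The two energy conditions together imply that
\begin{equation}\label{eq:ricnear}
\Ric\ge-\delta\ \text{ near }u,\qquad\text{for every causal vector $u$ and every }
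\delta>0.
\end{equation}
For null $u$, apply (ii) to $X/\|X\|_h$. For timelike $u$, note that a local timelike
field $X$ agrees around any given point with a global one, namely
$\chi X\pm(1-\chi)T$ for a cut-off function $\chi$, and that inequalities between
distributions are local. In the same way, interpolating between a local section and
$(X,V)$ shows that (iii) implies
\begin{equation}\label{eq:gennear}
\Theta\ge c\ \text{ near }\big(\dot\gamma(t_0);V(\gamma(t_0))\big).
\end{equation}

\section{Conjugate points}\label{sec:conj}

The next result treats timelike and null geodesics together. The approximating geodesics
need not have the same causal character as their limit.

\begin{Proposition}\label{prop:conj}(No limits of geodesics without conjugate points)

\noindent
Let $(M,g)$ satisfy the timelike and null energy conditions. Let
$\gamma_j:[-a_j,a_j]\to M_{k_j}$, $a_j\to\infty$, be causal $g_{k_j}$-geodesics without
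conjugate points that converge in $\Celoc$ to a causal $g$-geodesic $\gamma:\R\to M$.
Then the genericity condition fails along $\gamma$.
\end{Proposition}
\begin{proof}
Choose a parallel orthonormal frame of $\dot\gamma_j^\perp$, or of
$\dot\gamma_j^\perp/\R\dot\gamma_j$ if $\gamma_j$ is null. Let $\mathcal R_j(t)$ be the
matrix of $R_{k_j}(\cdot,\dot\gamma_j)\dot\gamma_j$ in this frame. It is symmetric, with
trace $\Ric_{k_j}(\dot\gamma_j,\dot\gamma_j)$. As there are no conjugate points, the
solution of $\ddot Y+\mathcal R_jY=0$ with $Y(-a_j)=0$ and $\dot Y(-a_j)=\mathrm{id}$ is
invertible on $(-a_j,a_j]$. There $B_j=\dot YY^{-1}$ is symmetric and satisfies
\begin{equation}\label{eq:riccati}
\dot B_j+B_j^2+\mathcal R_j=0 .
\end{equation}

Let $f\in C_c^\infty(\R)$. Multiply the trace of \eqref{eq:riccati} by $f^2$ and
integrate by parts. Writing $|B_j|^2=\tr B_j^2$ and using
$|\tr B_j|\le\sqrt n\,|B_j|$, we get
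\[
\int f^2|B_j|^2+\int f^2\tr\mathcal R_j=2\int f\dot f\,\tr B_j
\le\frac12\int f^2|B_j|^2+2n\int\dot f^2 .
\]
By \eqref{eq:ricnear} and Lemma~\ref{lem:transfer},
$\liminf_j\int f^2\tr\mathcal R_j\ge0$. Hence
$\limsup_j\int f^2|B_j|^2\le4n\int\dot f^2$. We can take $f=1$ on any given compact
interval with $\int\dot f^2$ arbitrarily small. Therefore $|B_j|\to0$ in
$L^2_{\mathrm{loc}}(\R)$, and \eqref{eq:riccati} gives
\begin{equation}\label{eq:weak}
\Big|\int\varphi\,\mathcal R_j\Big|
=\Big|\int\big(\dot\varphi B_j-\varphi B_j^2\big)\Big|\to0
\qquad\text{for all }\varphi\in C_c^\infty(\R).
\end{equation}

Suppose that genericity holds at $\gamma(t_0)$. Choose vectors
$v_j\to V(\gamma(t_0))$ at $\gamma_j(t_0)$. After subtracting multiples of $T$ that tend
to zero, they are $g_{k_j}$-orthogonal to $\dot\gamma_j(t_0)$. Their parallel translates
$V_j$ converge locally uniformly. By \eqref{eq:gennear} and Lemma~\ref{lem:transfer},
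there is an interval around $t_0$ on which, for all large $j$,
\[
\langle\mathcal R_j\xi_j,\xi_j\rangle=\Theta_{k_j}(\dot\gamma_j;V_j)\ge c/2 .
\]
Here $\xi_j$ is the constant component vector of $V_j$ in our frame, and
$|\xi_j|^2=g_{k_j}(v_j,v_j)$ is bounded. This contradicts \eqref{eq:weak}.
\end{proof}

\section{Initial conditions}\label{sec:initial}

As in \cite{GGKS} and \cite[Sec.~5]{KOSS}, trapping is understood in the support sense.

\begin{definition}\label{def:sub}(Trapped $C^0$-submanifolds)

\noindent
Let $S$ be a non-empty, compact, locally achronal $C^0$-submanifold without boundary, of
codimension $m$ with $2\le m<n$. It is \emph{future trapped} if through each $x\in S$
there passes a spacelike $C^2$-submanifold $\tilde S$ of codimension $m$ whose mean
curvature vector at $x$ is past timelike, and which satisfies
$\tilde S\cap U\sse J_U^+(S)$ for some neighbourhood $U$ of $x$.

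We say that $S$ satisfies the \emph{tidal condition} if these $\tilde S$ can be chosen
with the following property. For each future null geodesic $\sigma:[0,\infty)\to M$
leaving $\tilde S$ orthogonally at $x$, there are a number
$b>1/\kappa_{\tilde S}(\dot\sigma(0))$ and $C^1$-fields $N,E_1,\dots,E_{n-m}$ on a
neighbourhood of $\sigma([0,b])$ such that:
\begin{enumerate}
\item along $\sigma|_{[0,b]}$, $N=\dot\sigma$ and the $E_i$ are the parallel translates
of an orthonormal basis of $T_x\tilde S$;
\item for each $\delta>0$ there is $\eta>0$ such that
$\Theta(\tilde N;\tilde E_1,\dots,\tilde E_{n-m})\ge-\delta$ for all $C^1$-fields on this
neighbourhood that are $\eta$-close to $N,E_1,\dots,E_{n-m}$ in $\|\cdot\|_h$.
\end{enumerate}
\end{definition}

The tidal condition is the curvature hypothesis of \cite[Prop.~5.5]{KOSS}. The cut-off
argument that gave \eqref{eq:gennear} shows that it implies
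\begin{equation}\label{eq:tidnear}
\Theta\ge-\delta\ \text{ near }(N;E_1,\dots,E_{n-m})|_{\sigma(t)},\qquad
\text{for all }t\in[0,b]\text{ and }\delta>0 .
\end{equation}

\begin{definition}\label{def:point}(Trapped points)

\noindent
A point $p$ is \emph{future trapped} if every inextendible future null geodesic $\gamma$
with $\gamma(0)=p$ meets, at some parameter\footnote{The sign of $t$ is left implicit in
\cite{KOSS}. A negative $t$ would produce a closed causal curve, which the main theorem
there excludes.} $t\ge0$, a spacelike $C^2$-submanifold $\tilde S\sse J^+(p)$ of
codimension $2$ with $\kappa_{\tilde S}(\dot\gamma(t))>0$.
\end{definition}

We call a non-empty compact set $A$ \emph{uniformly trapped} if there is a compact set
$K$ with $E_k^+(A)\sse K$ for all large $k$. Our aim is to extract such a set from each
initial condition. For edgeless sets the classical argument applies.

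\begin{Lemma}\label{lem:edge}
A non-empty, compact, achronal, edgeless set $S$ is uniformly trapped.
\end{Lemma}
\begin{proof}
Let $S\sse M_k$ and suppose that $y\in E_k^+(S)\setminus S$. On a $g_k$-causal curve from
$S$ to $y$, let $x$ be the last point in $S$. A later point $z$ is not in $I_k^+(S)$,
since $y$ is not. It is not in $I_k^-(S)$ either, by achronality. So all $g_k$-timelike
curves through $z$ miss $S$. Given a neighbourhood $U\sse M_k$ of $x$, fix
$x^\pm\in I^\pm_{k,U}(x)$. For $z$ close to $x$ there is a $g_k$-timelike curve in $U$
from $x^-$ through $z$ to $x^+$. Since $g_k$-timelike curves are $g$-timelike, $x$ lies
in the edge of $S$, a contradiction. Thus $E_k^+(S)\sse S$.
\end{proof}

For the rest of this section, $(M,g)$ is causally geodesically complete and satisfies
the timelike and null energy conditions.

\begin{definition}(Rays and limit rays)

\noindent
Let $A$ be compact. An \emph{$A$-ray} is a future null $g$-geodesic
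$\gamma:[0,\infty)\to M\setminus I^+(A)$ with $\gamma(0)\in A$ and
$\|\dot\gamma(0)\|_h=1$. A \emph{limit ray of $A$} is a $\Celoc$-limit of future null
$g_{k_j}$-geodesics $\gamma_j:[0,a_j]\to E^+_{k_j}(A)$ with $\gamma_j(0)\in A$,
$\|\dot\gamma_j(0)\|_h=1$ and $a_j\to\infty$.
\end{definition}

\begin{Lemma}\label{lem:rays}
Let $A$ be non-empty and compact.
\begin{enumerate}
\item The set of $A$-rays is compact for locally uniform convergence.
\item Every limit ray of $A$ is an $A$-ray.
\item If $A$ has no limit ray, then $A$ is uniformly trapped.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) This follows from Lemma~\ref{lem:ode}, because $I^+(A)$ is open.

(ii) A limit ray $\gamma$ is a null $g$-geodesic. If $\gamma(t)\in I^+(A)$, then by
\ref{A:pushup} a piecewise smooth timelike curve joins $A$ to $\gamma(t)$. For large $j$,
a $C^1$-small deformation of this curve ends at $\gamma_j(t)$ and is
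$g_{k_j}$-timelike. This contradicts $\gamma_j(t)\in E^+_{k_j}(A)$.

(iii) If $A$ is not uniformly trapped, there are $y_j\in E^+_{k_j}(A)$ with
$d_h(A,y_j)\to\infty$. By \ref{A:max} they are the endpoints of null geodesics
$\gamma_j:[0,a_j]\to E^+_{k_j}(A)$ starting on $A$ with $h$-unit velocity. By
Lemma~\ref{lem:ode}, a subsequence of their inextendible extensions converges on all of
$\R$. Along it $a_j\to\infty$, since the $y_j$ diverge. So $A$ has a limit ray.
\end{proof}

Now let $S$ be one of the following: a set $\{p\}$ with $p$ future trapped, a future
trapped $C^0$-submanifold of codimension $2$, or one of higher codimension that
satisfies the tidal condition. A limit ray of $S$ meets one of the submanifolds
$\tilde S$, but the geodesics approximating it need not do so. We therefore intercept
each $S$-ray with a small disc, obtained by pushing $\tilde S$ into the past at the
centre and into the future at the boundary.

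\begin{Lemma}\label{lem:disc}(Intercepting a ray)

\noindent
For each $S$-ray $\gamma$ there is a compact set $\Sigma$ such that $\gamma$ meets
$I^+(\Sigma)$ and every limit ray of $\Sigma$ meets $I^+(S)$.
\end{Lemma}
\begin{proof}
\emph{The support submanifold.} We first find a point $x$ on $\gamma$ and a spacelike
$C^2$-submanifold $\tilde S\sse J^+(S)$ through $x$ such that
\begin{equation}\label{eq:conv}
\kappa_{\tilde S}(\dot\sigma(0))>0
\end{equation}
for every future null geodesic $\sigma:[0,\infty)\to M\setminus I^+(S)$ leaving
$\tilde S$ orthogonally at $x$. If $S$ is a trapped submanifold, take $x=\gamma(0)$ and
shrink the $\tilde S$ of Definition~\ref{def:sub}.

If $S=\{p\}$, take $x=\gamma(t)$ and $\tilde S$ from Definition~\ref{def:point}. It
suffices to show that $\dot\sigma(0)$ is proportional to $\dot\gamma(t)$. Use a chart
centred at $x$. If $t>0$, the points $z_s=\gamma(t-s)\in J^+(p)$ satisfy $z_s=-sw+o(s)$
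with $w=\dot\gamma(t)$. So $\sigma(s)-z_s=s(\dot\sigma(0)+w)+o(s)$. Unless
$\dot\sigma(0)$ is proportional to $w$, the segment from $z_s$ to $\sigma(s)$ is
therefore future timelike for small $s$. Then $\sigma(s)\in I^+(p)$ by \ref{A:pushup},
which is excluded.

In the degenerate case $t=0$, join $p$ by a causal curve to a point of
$\tilde S\setminus\{p\}$ of norm at most $s^2$. As $\tilde S$ is spacelike, for small $s$
this curve must leave the coordinate ball of radius $s$. Let $z_s$ be its last point of
norm $s$. Along a sequence $s\to0$ we again have $z_s=-sw+o(s)$, for some future causal
$w$. The same argument shows that both $\dot\sigma(0)$ and $\dot\gamma(0)$ are
proportional to $w$.

\smallskip
\emph{The discs.} Let $l=\dim\tilde S$. In a chart around $x$, parametrise $\tilde S$ by
a $C^2$-embedding $\psi$ with $\psi(0)=x$, and let $P$ be its Taylor polynomial of degree
two at $0$. Define
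\[
\psi_j(y):=P(y)+\frac1j\big(2|y|^2-r_j^2\big)T(x),\qquad
\Sigma_j:=\psi_j\big(\{y\in\R^l:|y|\le r_j\}\big).
\]
For $|y|=r_j$ we have $\psi_j(y)-\psi(y)=r_j^2\,\big(T(x)/j+o(1)\big)$ as $r_j\to0$ with
$j$ fixed. Also $x-\psi_j(0)=r_j^2\,T(x)/j$. So we can choose $r_j\in(0,1/j)$ such that
\begin{equation}\label{eq:disc}
x\in I^+(\Sigma_j),\qquad \pt\Sigma_j\sse I^+(\tilde S)\sse I^+(S),
\end{equation}
where $\pt\Sigma_j$ is the image of $\{|y|=r_j\}$. The $2$-jets of $\psi_j$ on
$\{|y|\le r_j\}$ converge uniformly to the $2$-jet of $\psi$ at $0$. Hence, for large
$j$, $\Sigma_j$ is a smooth embedded spacelike disc. Moreover, for any $(k_j)$, its
tangent spaces and $g_{k_j}$-mean curvature vectors converge uniformly to those of
$\tilde S$ at $x$.

\smallskip
\emph{Focusing.} We claim that $\Sigma=\Sigma_j$ works for some $j$. If not, each
$\Sigma_j$ has a limit ray $\sigma_j$ avoiding $I^+(S)$. By Lemma~\ref{lem:ode} we may
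assume that the $\sigma_j$ converge to a null geodesic
$\sigma:[0,\infty)\to M\setminus I^+(S)$ starting at $x$. By \eqref{eq:disc},
$\sigma_j(0)\notin\pt\Sigma_j$. Going far enough along the sequence that defines
$\sigma_j$, we find $k_j\ge j$ and null $g_{k_j}$-geodesics
$\tau_j:[0,j]\to E^+_{k_j}(\Sigma_j)$ that start in $\Sigma_j\setminus\pt\Sigma_j$ and
converge to $\sigma$ in $\Celoc$.

By \ref{A:focal}, $\tau_j$ is normal to $\Sigma_j$. So $\sigma$ is normal to $\tilde S$,
and \eqref{eq:conv} holds. Choose $b>1/\kappa_{\tilde S}(\dot\sigma(0))$ and an
orthonormal basis of $T_x\tilde S$, taking those of the tidal condition if $l<n-2$.
Approximate this basis by $g_{k_j}$-orthonormal bases of $T_{\tau_j(0)}\Sigma_j$, and let
$E_1^j,\dots,E_l^j$ be their parallel translates along $\tau_j$. For large $j$,
\ref{A:focal} gives
\begin{equation}\label{eq:focus}
l\,\kappa_{\Sigma_j,k_j}(\dot\tau_j(0))\le\frac lb-\int_0^b\Big(1-\frac tb\Big)^2
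\Theta_{k_j}(\dot\tau_j;E_1^j,\dots,E_l^j)\,dt .
\end{equation}
By Lemma~\ref{lem:transfer}, the lower limit of the integral is non-negative. For
$l<n-2$ this uses \eqref{eq:tidnear}. For $l=n-2$ the curvature term equals
$\Ric_{k_j}(\dot\tau_j,\dot\tau_j)$, and we use \eqref{eq:ricnear}. In the limit,
\eqref{eq:focus} yields $\kappa_{\tilde S}(\dot\sigma(0))\le1/b$, contrary to the choice
of $b$.
\end{proof}

\begin{Proposition}\label{prop:trapped}
$S$ is contained in a uniformly trapped set.
\end{Proposition}
\begin{proof}
Meeting $I^+(\Sigma)$ is an open condition on $S$-rays. By Lemma~\ref{lem:rays}(i) there
are thus finitely many sets $\Sigma^1,\dots,\Sigma^r$ from Lemma~\ref{lem:disc} such that
every $S$-ray meets some $I^+(\Sigma^i)$. Put $A=S\cup\Sigma^1\cup\dots\cup\Sigma^r$.

Suppose that $A$ has a limit ray $\gamma$. By Lemma~\ref{lem:rays}(ii) it avoids
$I^+(A)$. Infinitely many of the geodesics approximating it start on the same one of the
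sets $S,\Sigma^1,\dots,\Sigma^r$, and $\gamma$ is then a limit ray of that set. But limit
rays of $S$ meet some $I^+(\Sigma^i)$, and limit rays of $\Sigma^i$ meet $I^+(S)$. So $A$
has no limit ray, and Lemma~\ref{lem:rays}(iii) applies.
\end{proof}

\section{The main result}\label{sec:main}

It remains to supply the causal part of the argument. It concerns smooth metrics only
and involves no assumption on curvature or completeness.

\begin{Theorem}\label{thm:causal}(Localised causal Hawking--Penrose theorem)

\noindent
In a smooth, strongly causal, possibly disconnected spacetime, let $\Om$ be open and
relatively compact. Let $A\sse\Om$ be non-empty and compact, with $E^+(A)\sse\Om$. Then
$\Om$ contains a causal geodesic without conjugate points that meets $E^+(A)$ and tends
to $\pt\Om$ at both ends.
\end{Theorem}
\begin{proof}
Let $Z\supseteq A$ be the set of points that can be reached from $A$ by future causal
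curves in $\overline\Om$, and put $Q=Z\cap\pt\Om$. By \ref{A:compact}, $Z$ and $Q$ are
compact. Also $Q\neq\emptyset$, since future inextendible causal curves from $A$ leave
$\overline\Om$. We choose an \emph{earliest exit point} $q\in Q\setminus I^+(Q)$. Such a
point exists, as otherwise finitely many sets $I^+(q_i)$ with $q_i\in Q$ would cover $Q$
and produce a closed timelike curve. Since $E^+(A)\sse\Om$, we have $q\in I^+(A)$.

A causal curve from $A$ to a point of $I^-(q)$ cannot meet $\pt\Om$, for its first point
there would lie in $Q\cap I^-(q)$. Hence
\begin{equation}\label{eq:exit}
J^+(A)\cap I^-(q)\sse Z\sse\overline\Om .
\end{equation}

Follow a past inextendible timelike curve from $q$ to a point $p\notin\overline\Om$. By
\eqref{eq:exit}, $p\notin J^+(A)$. Let $C$ be the union of $\overline\Om$ and this
segment. By \ref{A:compact} there is a longest curve $\lambda$ among the causal curves in
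$C$ from $p$ to $q$.

Let $x$ be the last point of $\lambda$ outside the open set $I^+(A)$. Every later point
lies in $I^+(A)\cap J^-(q)$, and so is a limit of points of $I^+(A)\cap I^-(q)$. By
\eqref{eq:exit} and the closedness of $Z$, we obtain $x\in Z\sse J^+(A)$. Thus
$x\in E^+(A)\sse\Om$.

As $p,q\notin\Om$, the maximal open arc of $\lambda$ in $\Om$ through $x$ has both ends
on $\pt\Om$. Each of its compact subarcs maximises length in the spacetime $\Om$. By
\ref{A:max} it is a geodesic without conjugate points.
\end{proof}

\begin{Theorem}\label{thm:main}(The Hawking--Penrose theorem for $C^1$-metrics)

\noindent
A $C^1$-spacetime $(M,g)$ of dimension $n\ge3$ is causally geodesically incomplete if the
following hold.
\begin{enumerate}
\item There are no closed timelike curves.
\item The distributional timelike and null energy conditions are satisfied.
\item The distributional genericity condition holds along every inextendible causal
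geodesic.
\item There is at least one of the following in $M$:
\begin{enumerate}
\item a non-empty compact achronal set without edge;
\item a future trapped point;
\item a future trapped $C^0$-submanifold of codimension $2$;
\item a future trapped $C^0$-submanifold of codimension $2<m<n$ that satisfies the tidal
condition.
\end{enumerate}
\end{enumerate}
\end{Theorem}
\begin{proof}
Suppose that $(M,g)$ is causally geodesically complete. By Lemma~\ref{lem:edge} in case
(a), and by Proposition~\ref{prop:trapped} in the other cases, there are non-empty
compact sets $A$ and $K$ with $E_k^+(A)\sse K$ for all large $k$. The open sets
$\Om_j=\{d_h(A,\cdot)<j\}$ are relatively compact and contain $K$ for large $j$. Choose
$k_j\ge j$ with $\overline{\Om_j}\sse M_{k_j}$.

By Lemma~\ref{lem:causal}, Theorem~\ref{thm:causal} applies to $A$ and $\Om_j$ in
$(M_{k_j},g_{k_j})$ for large $j$. It gives future causal $g_{k_j}$-geodesics
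$\gamma_j:(-a_j,b_j)\to\Om_j$ without conjugate points that tend to $\pt\Om_j$ at both
ends. We parametrise them so that $\gamma_j(0)\in K$ and $\|\dot\gamma_j(0)\|_h=1$.

By Lemma~\ref{lem:ode}, a subsequence of their inextendible extensions converges in
$\Celoc$ to a causal $g$-geodesic $\gamma:\R\to M$. Along it $a_j,b_j\to\infty$, because
$\pt\Om_j$ has distance $j$ from $A$. By Proposition~\ref{prop:conj}, the genericity
condition fails along $\gamma$. This contradicts (iii).
\end{proof}

Since causal spacetimes are chronological, \cite[Thm.~6.3]{KOSS} follows.

\appendix
\section{Appendix: Standard results from causality theory}\label{app}

Only the first of the facts below concerns non-smooth metrics.

\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item\label{A:pushup}
In a $C^1$-spacetime, $I^+(A)$ is open, it is unchanged if only piecewise smooth timelike
curves are admitted, and $I^+(J^+(A))=I^+(A)$. See
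\cite[Cor.~1.17, Prop.~1.21, Lem.~1.22]{CG}.

\item\label{A:stable}
A smooth spacetime that carries a causal metric with strictly wider light cones (that is,
a stably causal one) is strongly causal. See \cite[Sec.~6.4]{HE}, \cite[Sec.~3.2]{BEE}.

\item\label{A:compact}
Let $C$ be a compact subset of a smooth strongly causal spacetime. No future or past
inextendible causal curve stays in $C$. Any sequence of causal segments in $C$ has a
subsequence that, suitably parametrised, converges uniformly to a causal segment in $C$
or to a point. Lorentzian length is upper semicontinuous under this convergence. See
\cite[Lem.~14.13]{ON}, \cite[Secs.~6, 7]{Pen}.

\item\label{A:max}
In a smooth spacetime, a causal curve that maximises length between its endpoints is, up
to parametrisation, a geodesic with no pair of conjugate points in its interior. In
particular, a causal curve from $A$ to a point of $E^+(A)$ is a null geodesic, and it
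lies in $E^+(A)$. See \cite[Sec.~4.5]{HE}, \cite[Chs.~4, 10]{BEE}.

\item\label{A:focal}
In a smooth spacetime, let $\Sigma$ be a smooth spacelike submanifold of dimension
$1\le l\le n-2$. Let $\tau:[0,a]\to E^+(\Sigma)$ be a future null geodesic starting on
$\Sigma$. Then $\tau$ is normal to $\Sigma$, and for $0<b<a$,
\[
l\,\kappa_\Sigma(\dot\tau(0))\le\frac lb-\int_0^b\Big(1-\frac tb\Big)^2
\Theta(\dot\tau;E_1,\dots,E_l)\,dt ,
\]
where the $E_i$ are the parallel translates of an orthonormal basis of
$T_{\tau(0)}\Sigma$. Indeed, $\tau$ is normal and has no focal point before $a$
\cite[Thm.~10.51]{ON}. So its index form on $[0,b]$ is non-negative on each field
$(1-t/b)E_i$, and summing over $i$ gives the inequality, as in \cite[Prop.~1]{GS}.
\end{enumerate}

\end{document}
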